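\documentclass[12pt]{amsart}

\usepackage{amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\bmb}{{\bm b}}
\newcommand{\bmc}{{\bm c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\pd}{\partial}

\begin{document}

\title[A short proof of the equivariant Hochster formula]{A short proof of the equivariant Hochster formula for $\sym_n$-invariant monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


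\begin{abstract}
For a monomial ideal $I\subseteq\kk[x_1,\dots,x_n]$ that is stable under permutations of the variables, Murai and Raicu expressed $\Tor_i(I,\kk)$ in terms of hook Specht modules and the homology of some small simplicial complexes. We deduce their formula from a single change of basis in the Koszul complex. The argument also weakens their hypothesis on the characteristic: in the multidegrees that rearrange a partition $\mu$, the formula holds equivariantly as soon as $\chr(\kk)$ divides none of the multiplicities of the non-zero parts of $\mu$. If $\mu$ has at least two distinct non-zero parts, this condition is necessary for the formula to hold equivariantly for all~$I$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, and let the symmetric group $\sym_n$ act on $R=\kk[x_1,\dots,x_n]$ by permuting the variables. For a monomial ideal $I\subseteq R$, Hochster's formula identifies each multigraded component of $\Tor_i(I,\kk)$ with a homology group of a simplicial complex \cite{Ho}, \cite[Theorem~1.34]{MS}. If $I$ is $\sym_n$-invariant, then $\Tor_i(I,\kk)$ is also a representation of $\sym_n$. This representation was computed in \cite{Ga} for the ideal generated by all square-free monomials of a given degree, in \cite{BDG} for symmetric shifted ideals, and by Murai and Raicu \cite{MR} in general. The purpose of this note is to give a short and elementary proof of the theorem of Murai and Raicu.

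The statement requires some notation, most of which is taken from \cite{MR}. From now on $I$ is an $\sym_n$-invariant monomial ideal, and
\[
\mu=(d_1^{p_1},\dots,d_s^{p_s},0^{p_{s+1}})\in\ZZ^n
\]
is a partition, where exponents indicate repeated entries, $d_1>\dots>d_s>0$, $p_1,\dots,p_s\geq 1$ and $p_{s+1}\geq 0$. We write $\Tor_i(I,\kk)_{\langle\mu\rangle}$ for the sum of the components of $\Tor_i(I,\kk)$ whose multidegree is a rearrangement of $\mu$. As $\mu$ varies, these spaces decompose $\Tor_i(I,\kk)$ into a direct sum of $\sym_n$-modules.

Vectors in $\ZZ^s$ are compared componentwise, $|\bmc|$ is the sum of the entries of $\bmc$, and $\one_F\in\ZZ^s$ is the indicator vector of a subset $F$ of $[s]=\{1,\dots,s\}$. Put $\bm p(\mu)=(p_1-1,\dots,p_s-1)$, and for $\bm 0\leq\bmb\leq(p_1,\dots,p_s)$ put
\[
\mu\setminus\bmb=\big(d_1^{p_1-b_1},(d_1-1)^{b_1},\dots,d_s^{p_s-b_s},(d_s-1)^{b_s},0^{p_{s+1}}\big).
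\]
Each $\bmc$ with $\bm 0\leq\bmc\leq\bm p(\mu)$ determines a simplicial complex
\[
\Delta^{\mu,\bmc}(I)=\big\{F\subseteq[s]\mid x^{\mu\setminus(\bmc+\one_F)}\in I\big\},
\]
and we set $\gamma_i^{\mu,\bmc}(I)=\dim_\kk\widetilde H_{i-1}(\Delta^{\mu,\bmc}(I))$. Here reduced homology has coefficients in~$\kk$. In particular $\widetilde H_{-1}(\{\varnothing\})=\kk$, while the complex with no faces has no homology.

Finally, let $G=\sym_{p_1}\times\dots\times\sym_{p_{s+1}}$ be the stabilizer of $\mu$ in $\sym_n$, let $S^\lambda$ be the Specht module of a partition $\lambda$, and define
\[
\mathcal S^{\mu,\bmc}=\Ind_G^{\sym_n}\left(S^{(p_1-c_1,1^{c_1})}\boxtimes\dots\boxtimes S^{(p_s-c_s,1^{c_s})}\boxtimes S^{(p_{s+1})}\right).
\]
The last factor is the trivial module $\kk$, also when $p_{s+1}=0$.

\begin{theorem}\label{thm:main}
With the notation above, the following hold for every $i$.
\begin{itemize}
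\item[(i)] There is an isomorphism of $\kk$-vector spaces
\begin{equation}\label{eq:main}
\Tor_i(I,\kk)_{\langle\mu\rangle}\cong\bigoplus_{\bm 0\leq\bmc\leq\bm p(\mu)}\big(\mathcal S^{\mu,\bmc}\big)^{\oplus\gamma^{\mu,\bmc}_{i-|\bmc|}(I)}.
\end{equation}
\item[(ii)] If $p_1\cdots p_s\neq 0$ in $\kk$, and in particular if $\chr(\kk)=0$ or $\chr(\kk)>n$, then \eqref{eq:main} holds as an isomorphism of $\sym_n$-modules.
\item[(iii)] Over any field, the right side of \eqref{eq:main} is isomorphic to the associated graded $\sym_n$-module of an $\sym_n$-stable filtration of the left side.
\end{itemize}
\end{theorem}

Part (i), together with part (ii) for $\chr(\kk)=0$ or $\chr(\kk)>n$, is \cite[Theorem~1.3]{MR}. Part (iii) is the refinement recorded there immediately after the theorem.

The proof in \cite[Sections~2.5 and~3]{MR}, which is the only one that we know of, works in a category of $\ZZ^s$-graded complexes. A strand of the Koszul complex of $R$ is written as a tensor product of exact complexes, and is filtered using their canonical truncations. The factors of the filtration are recognized as projective modules over an exterior algebra, so that the filtration splits, and semisimplicity of the group algebra makes the splitting equivariant.

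We start from the same Koszul complex and arrive at the same summands, but we replace all of the steps in between by a choice of $s$ vectors. In multidegree $\mu$, the Koszul differential sends every exterior generator to $1$. Among the $p_j$ generators that belong to the part $d_j$, we change basis so that one vector $v_j$ is sent to $1$ and the others are sent to $0$. In the new basis the complex is visibly a direct sum: $v_1,\dots,v_s$ are the vertices of the complexes $\Delta^{\mu,\bmc}(I)$, and the products of the other vectors span the Specht modules. To obtain (ii), one takes $v_j$ to be the average of the $p_j$ generators.

The ingredients are classical. Changing the generators of a Koszul complex is a standard device \cite[Section~1.6]{BH}. For the chain complex of a single simplex, the resulting splitting and its equivariant form are well known in the representation theory of symmetric groups (see \cite[Section~2]{Wi}). The description of hook Specht modules as exterior powers is due to Peel \cite{Pe} and Hamernik \cite{Ha}, and we include its short proof. What we add is the observation that this splitting, performed for all $j$ at once, is compatible with every invariant monomial ideal and proves the whole theorem.

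The condition on $\kk$ that comes out of the argument is the exact one.

\begin{theorem}\label{thm:sharp}
Fix $\mu$ and $\kk$. The two sides of \eqref{eq:main} are isomorphic $\sym_n$-modules for all $i$ and all $\sym_n$-invariant monomial ideals $I$ if and only if $s\leq 1$ or $p_1\cdots p_s\neq 0$ in~$\kk$.
\end{theorem}

\medskip

\noindent{\bf Organization.}
Section~\ref{sec:prelim} recalls the Koszul complex and the hook Specht modules. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

The two facts in this section are standard.

\subsection{The Koszul complex in a fixed multidegree}\label{subsec:koszul}

Let $e_1,\dots,e_n$ be the standard basis of the permutation module $\kk^n$, and give $e_a$ the multidegree of $x_a$. For $A=\{a_1<\dots<a_i\}\subseteq[n]$, write $e_A=e_{a_1}\wedge\dots\wedge e_{a_i}$ and $x_A=x_{a_1}\cdots x_{a_i}$. As a multigraded $\sym_n$-module, $\Tor_i(I,\kk)$ is the $i$-th homology of the Koszul complex $I\otimes_\kk\bw\kk^n$, with differential
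\[
f\otimes e_A\longmapsto\sum_{t=1}^i(-1)^{t-1}x_{a_t}f\otimes e_{A\setminus\{a_t\}}.
\]

Let $B=\{a\in[n]\mid\mu_a>0\}$, and let $V$ be the span of the $e_a$ with $a\in B$. In multidegree $\mu$, the Koszul complex has a basis formed by the elements $(x^\mu/x_A)\otimes e_A$ with $A\subseteq B$ and $x^\mu/x_A\in I$. Dropping the monomial identifies this component, $G$-equivariantly, with
\[
K=\mathrm{span}_\kk\{e_A\mid A\subseteq B,\ x^\mu/x_A\in I\}\subseteq\bw V.
\]
If $\varepsilon:V\to\kk$ denotes the sum of the coordinates, the differential of $K$ is the restriction of the contraction
\begin{equation}\label{eq:contraction}
\pd(y_1\wedge\dots\wedge y_i)=\sum_{t=1}^i(-1)^{t-1}\varepsilon(y_t)\,y_1\wedge\dots\wedge\widehat{y_t}\wedge\dots\wedge y_i\qquad(y_t\in V).
\end{equation}
The group $\sym_n$ permutes the multigraded components of $\Tor_i(I,\kk)_{\langle\mu\rangle}$ transitively, and $G$ is the stabilizer of the multidegree $\mu$. Therefore
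\begin{equation}\label{eq:induced}
\Tor_i(I,\kk)_{\langle\mu\rangle}\cong\Ind_G^{\sym_n}H_i(K).
\end{equation}

\subsection{Hook Specht modules as exterior powers}\label{subsec:specht}

Let $U=\kk^p$ be the permutation module of $\sym_p$, and let $0\leq c\leq p-1$. By definition, a Specht module is the span of the polytabloids of its shape \cite[Section~4]{Ja}. We record the tabloid of shape $(p-c,1^c)$ having $a_1,\dots,a_c$ in rows $2,\dots,c+1$ as the tensor $e_{a_1}\otimes\dots\otimes e_{a_c}$. The definition then says that $S^{(p-c,1^c)}\subseteq U^{\otimes c}$ is spanned by the elements
\begin{equation}\label{eq:polytabloid}
\sum_{\sigma}\sgn(\sigma)\,e_{a_{\sigma(1)}}\otimes\dots\otimes e_{a_{\sigma(c)}},
\end{equation}
where $a_0,\dots,a_c\in[p]$ are distinct and $\sigma$ runs over the permutations of $\{0,\dots,c\}$.

\begin{lemma}[\cite{Pe,Ha}; see also {\cite[Proposition~5.1]{GLW}}]\label{lem:hook}
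Let $U_0\subset U$ be the subspace of vectors with coordinate sum zero. Over any field, $\bw^cU_0\cong S^{(p-c,1^c)}$ as $\sym_p$-modules.
\end{lemma}

\begin{proof}
For each $a_0$, the vectors $e_a-e_{a_0}$ with $a\neq a_0$ form a basis of $U_0$. Hence $\bw^cU_0$ is the span of the elements
\begin{equation}\label{eq:boundary}
(e_{a_1}-e_{a_0})\wedge\dots\wedge(e_{a_c}-e_{a_0})=\sum_{t=0}^c(-1)^te_{a_0}\wedge\dots\wedge\widehat{e_{a_t}}\wedge\dots\wedge e_{a_c}
\end{equation}
with $a_0,\dots,a_c$ distinct. Consider the equivariant map $\bw^cU\to U^{\otimes c}$ given by $y_1\wedge\dots\wedge y_c\mapsto\sum_{\tau\in\sym_c}\sgn(\tau)\,y_{\tau(1)}\otimes\dots\otimes y_{\tau(c)}$. It is injective, because it sends the $e_A$ to non-zero tensors with disjoint supports. It sends \eqref{eq:boundary} to \eqref{eq:polytabloid}, the $t$-th summand giving the terms with $\sigma(0)=t$.
\end{proof}

\begin{remark}
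In \cite{MR}, the module $S^{(p-c,1^c)}$ is defined by generators and relations, which present $\bw^{c+1}U/\pd(\bw^{c+2}U)$. This is the same module. Indeed, multiplication by $e_1$ is a contracting homotopy for $(\bw U,\pd)$, so the quotient is isomorphic to $\pd(\bw^{c+1}U)$, which equals $\bw^cU_0$ by \eqref{eq:boundary}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

By \eqref{eq:induced}, it is enough to compute the homology of $K$. For $j\in[s]$, let $B_j=\{a\in[n]\mid\mu_a=d_j\}$, and set
\[
V_j=\mathrm{span}_\kk\{e_a\mid a\in B_j\},\qquad W_j=V_j\cap\ker\varepsilon.
\]
Then $V=V_1\oplus\dots\oplus V_s$ and $\dim W_j=p_j-1$. For $\bm 0\leq\bmb\leq(p_1,\dots,p_s)$ and $\bm 0\leq\bmc\leq\bm p(\mu)$, define subspaces of $\bw V$ by
\[
V^{\bmb}=\bw^{b_1}V_1\wedge\dots\wedge\bw^{b_s}V_s,\qquad W^{\bmc}=\bw^{c_1}W_1\wedge\dots\wedge\bw^{c_s}W_s.
\]
In what follows, $\bmb$ and $\bmc$ always lie in these ranges. The $G$-module $W^\bmc$ is the external tensor product of the $\bw^{c_j}W_j$, with $\sym_{p_{s+1}}$ acting trivially, so Lemma~\ref{lem:hook} gives
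\begin{equation}\label{eq:W-specht}
\Ind_G^{\sym_n}W^{\bmc}\cong\mathcal S^{\mu,\bmc}.
\end{equation}

\medskip

\noindent{\bf Step 1.}
We first use the invariance of $I$, as is done in \cite{MR}. The space $V^\bmb$ is spanned by the $e_A$ with $|A\cap B_j|=b_j$ for all $j$. For each such $A\subseteq B$, the monomial $x^\mu/x_A$ lies in the $\sym_n$-orbit of $x^{\mu\setminus\bmb}$. Consequently,
\begin{equation}\label{eq:K-blocks}
K=\bigoplus_{\bmb\,:\ x^{\mu\setminus\bmb}\in I}V^{\bmb}.
\end{equation}
This description depends only on the spaces $V_j$, and not on their bases.

\medskip

\noindent{\bf Step 2.}
For each $j$, choose $v_j\in V_j$ with $\varepsilon(v_j)=1$, so that $V_j=\kk v_j\oplus W_j$. For $F=\{j_1<\dots<j_m\}\subseteq[s]$, write $v_F=v_{j_1}\wedge\dots\wedge v_{j_m}$. Complete each $v_j$ to a basis of $V_j$ by vectors of $W_j$, and sort the exterior monomials in the new basis according to which of the $v_j$ they contain. This shows that $w\mapsto v_F\wedge w$ is injective on $W^\bmc$, and that
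\[
V^\bmb=\bigoplus_{(\bmc,F)\,:\ \bmc+\one_F=\bmb}v_F\wedge W^\bmc.
\]
When we substitute this in \eqref{eq:K-blocks}, the pairs $(\bmc,F)$ that occur are by definition those with $F\in\Delta^{\mu,\bmc}(I)$. Thus
\begin{equation}\label{eq:K-sum}
K=\bigoplus_{\bmc}K^\bmc,\qquad\text{where}\quad K^\bmc=\bigoplus_{F\in\Delta^{\mu,\bmc}(I)}v_F\wedge W^\bmc.
\end{equation}
Since $\varepsilon(v_j)=1$ and $\varepsilon(W_j)=0$, formula \eqref{eq:contraction} gives
\[
\pd(v_F\wedge w)=\sum_{t=1}^m(-1)^{t-1}v_{F\setminus\{j_t\}}\wedge w\qquad\text{for }w\in W^\bmc.
\]
This is the simplicial boundary formula. So $K^\bmc$ is a subcomplex, and $F\otimes w\mapsto v_F\wedge w$ identifies it with the reduced chain complex of $\Delta^{\mu,\bmc}(I)$ tensored with $W^\bmc$. A face $F$ has dimension $|F|-1$ and contributes in degree $|F|+|\bmc|$, hence
\begin{equation}\label{eq:homology}
H_i(K)\cong\bigoplus_{\bmc}\widetilde H_{i-|\bmc|-1}\big(\Delta^{\mu,\bmc}(I)\big)\otimes_\kk W^\bmc.
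\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ act on the right side of \eqref{eq:homology} through the factors $W^\bmc$. By \eqref{eq:induced} and \eqref{eq:W-specht}, the two sides of \eqref{eq:main} are induced from the two sides of \eqref{eq:homology}.

(i) Induction multiplies dimensions by $[\sym_n:G]$, so this follows from \eqref{eq:homology}.

(ii) Choose $v_j=\frac{1}{p_j}\sum_{a\in B_j}e_a$. These vectors are fixed by $G$, so $g(v_F\wedge w)=v_F\wedge gw$ for all $g\in G$. Hence \eqref{eq:homology} is an isomorphism of $G$-modules.

(iii) For any choice of the $v_j$ we have $gv_j-v_j\in W_j$, since $G$ preserves $V_j$ and $\varepsilon$. Let $K^{\geq l}=\bigoplus_{|\bmc|\geq l}K^\bmc$. For $F\in\Delta^{\mu,\bmc}(I)$ and $w\in W^\bmc$, expand $g(v_F\wedge w)\in K$ using $gv_j=v_j+(gv_j-v_j)$. Every term other than $v_F\wedge gw$ has more than $|\bmc|$ factors from the spaces $W_j$, so
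\[
g(v_F\wedge w)\equiv v_F\wedge gw\pmod{K^{\geq|\bmc|+1}}.
\]
It follows that the $K^{\geq l}$ are $G$-stable subcomplexes, and that $G$ acts on $K^{\geq l}/K^{\geq l+1}$ through the factors $W^\bmc$ alone. By \eqref{eq:K-sum}, each inclusion $K^{\geq l+1}\subseteq K^{\geq l}$ splits as a map of complexes of vector spaces. The $H_i(K^{\geq l})$ therefore form a filtration of $H_i(K)$ by $G$-submodules, whose $l$-th quotient $H_i(K^{\geq l}/K^{\geq l+1})$ is the sum of the terms of \eqref{eq:homology} with $|\bmc|=l$. Since induction is exact, (iii) follows.
\end{proof}

For comparison, we redo the computation of \cite[Examples~3.1 and~3.2]{MR}.

\begin{example}
Let $n=3$, let $I$ be generated by the $\sym_3$-orbits of $x_1^4x_2x_3$ and $x_1^5x_2^2$, and let $\mu=(5,5,1)$. Then $K$ is spanned by the $e_A$ with $A\neq\{1,2,3\}$. Take $v_1=e_1$, $v_2=e_3$ and $w=e_2-e_1$, so that $W_1=\kk w$ and $W_2=0$. The decomposition \eqref{eq:K-sum} reads
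\[
K=\mathrm{span}_\kk\{1,\ v_1,\ v_2,\ v_1\wedge v_2\}\ \oplus\ \mathrm{span}_\kk\{w,\ v_1\wedge w,\ v_2\wedge w\}.
\]
The first summand is the reduced chain complex of an edge, and is exact. The second is that of two points, and its homology is spanned by $(v_2-v_1)\wedge w$, on which the transposition $(1\,2)$ acts by $-1$. So $\Tor_2(I,\kk)_{\langle\mu\rangle}\cong\mathcal S^{\mu,(1,0)}$, and $\Tor_i(I,\kk)_{\langle\mu\rangle}=0$ for $i\neq2$.
\end{example}

\section{The hypothesis on the characteristic}\label{sec:char}

In this section we show that when the averages $v_j$ are not available and $s\geq2$, equivariance already fails for a power of the maximal ideal. We keep the notation of Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $p_1\cdots p_s\neq0$ in $\kk$, which includes the case $s=0$, then Theorem~\ref{thm:main}(ii) applies. If $s=1$, then $\Delta^{\mu,\bmc}(I)$ has at most one vertex, so it has non-zero reduced homology only when it equals $\{\varnothing\}$. In that case $K^\bmc=W^\bmc$ is a $G$-submodule of $K$. Hence \eqref{eq:homology} is $G$-equivariant over every field.

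Now assume that $s\geq2$, and that exactly $r\geq1$ of the numbers $p_1,\dots,p_s$ vanish in~$\kk$. Take $I=(x_1,\dots,x_n)^{d-1}$, where $d=\mu_1+\dots+\mu_n$, so that $x^{\mu\setminus\bmb}\in I$ exactly when $|\bmb|\leq1$. Then $K$ is the two-term complex $\varepsilon:V\to\kk$. The complex $\Delta^{\mu,\bmc}(I)$ consists of $s$ isolated points if $\bmc=\bm 0$, equals $\{\varnothing\}$ if $|\bmc|=1$, and has no faces otherwise. For $i=1$, the left and right sides of \eqref{eq:main} are therefore induced from
\[
M=\ker\varepsilon\qquad\text{and}\qquad N=\kk^{s-1}\oplus W_1\oplus\dots\oplus W_s,
\]
respectively, where $G$ acts trivially on $\kk^{s-1}$. For any $G$-module $L$ we have $(\Ind_G^{\sym_n}L)^{\sym_n}\cong L^G$, so it suffices to show that $\dim M^G\neq\dim N^G$.

The $G$-invariants of $V$ have as a basis the vectors $u_j=\sum_{a\in B_j}e_a$ for $j\in[s]$, and $\varepsilon(u_j)=p_j$. It follows that
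\[
\dim N^G=s-1+r,\qquad\dim M^G=\begin{cases}s-1&\text{if }r<s;\\ s&\text{if }r=s.\end{cases}
\]
As $r\geq1$ and $s\geq2$, we get $\dim M^G<\dim N^G$ in both cases.
\end{proof}

\begin{example}
Let $\chr(\kk)=2$, $I=(x_1,x_2,x_3)^3\subset\kk[x_1,x_2,x_3]$ and $\mu=(2,1,1)$. The transposition $(2\,3)$ swaps the basis vectors $e_2-e_1$ and $e_3-e_1$ of $H_1(K)$, so $\Tor_1(I,\kk)_{\langle\mu\rangle}$ is the regular representation of $\sym_3$. The right side of \eqref{eq:main} is instead the sum of two copies of the permutation module $\kk^3$. The spaces of invariants have dimensions $1$ and $2$, so the filtration in Theorem~\ref{thm:main}(iii) does not split.
\end{example}

\end{document}
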